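# A short proof of exponential convergence for distributed reconstruction in graph filter banks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cheng and Sun proved that an iteration which averages local least squares solutions on a graph converges exponentially in every $\ell^p$, at a rate independent of the size of the graph. Their proof, like later proofs for related schemes, rests on entrywise decay of the inverses of the local matrices. We give a short proof that estimates no inverse and sums no series. The error of a local solve is unchanged, inside its ball, by one gradient step. This gives a single inequality between norms on concentric balls, and that inequality yields the theorem with a smaller constant. We also recover their stability and decay theorems and find the optimal exponential dependence on the radius.

## 1. The theorem

Let $V$ be the vertex set of a finite simple graph with geodesic distance $\rho$. Write $B(k,s)=\{i:\rho(i,k)\le s\}$, and let $\chi_k^s$ be the diagonal matrix that sets a vector to zero outside $B(k,s)$. Put $M(s)=\max_k|B(k,s)|$. As in [1], assume that for some $D,d>0$,

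$$M(s)\le D(s+1)^d\qquad(s\ge0).$$

Taking $s=0$ shows that $D\ge1$.

We write $\|\cdot\|_p$ for the $\ell^p$ norm and its induced operator norm, and $\|\cdot\|=\|\cdot\|_2$. A matrix has *bandwidth at most $b$* if its $(i,j)$ entry vanishes whenever $\rho(i,j)>b$.

Let $H_0,H_1$ be real $V\times V$ matrices of bandwidth at most $\sigma$, where $\sigma\ge1$. Assume that

$$H=H_0^TH_0+H_1^TH_1$$

is positive definite. This is the $\ell^2$-stability assumption of [1], since $x^THx=\|H_0x\|^2+\|H_1x\|^2$. The matrix $H$ has bandwidth at most $2\sigma$. As in [1], suppose that its condition number $\kappa=\|H\|\|H^{-1}\|$ exceeds $1$.

Given $z_0,z_1\in\mathbb R^V$, the aim is to compute the least squares solution

$$\tilde x=H^{-1}(H_0^Tz_0+H_1^Tz_1).$$

Fix a radius $r\ge0$. Let $A_k$ be the inverse of the (positive definite) principal submatrix of $H$ on $B(k,2r)$, extended by zeros. Set

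$$J=\Big(\sum_k\chi_k^r\Big)^{-1}\sum_k\chi_k^rA_k .$$

Thus $(Jf)(i)$ is the average of $(A_kf)(i)$ over $k\in B(i,r)$. The algorithm of [1] starts from $x^{(0)}=0$ and $z_l^{(0)}=z_l$, and repeats

$$
\begin{aligned}
v^{(m)}&=J\big(H_0^Tz_0^{(m-1)}+H_1^Tz_1^{(m-1)}\big),\\
z_l^{(m)}&=z_l^{(m-1)}-H_lv^{(m)}\qquad(l=0,1),\\
x^{(m)}&=x^{(m-1)}+v^{(m)}.
\end{aligned}
$$

Throughout, put

$$q=1-\frac1\kappa,\qquad n=\Big\lfloor\frac r{2\sigma}\Big\rfloor+1 .$$

**Theorem 1.** *Let $\eta=\kappa\,q^n\,M(3r+2\sigma)$. For every $1\le p\le\infty$ we have $\|I-JH\|_p\le\eta$, and*

$$\|x^{(m)}-\tilde x\|_p\le\eta^m\|\tilde x\|_p\qquad(m\ge0).$$

The main theorem of Jiang, Cheng and Sun [1, Theorem VII.2] is the last inequality with $\eta$ replaced by

$$\delta_{r,\sigma}=\frac{D^2(2\sigma+1)^d\kappa^2}{\kappa-1}\,e^{-\theta r/(2\sigma)}\,(3r+2\sigma+1)^d,\qquad\theta=\ln\frac{\kappa}{\kappa-1},$$

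under the hypothesis $\delta_{r,\sigma}<1$. Since $e^{-\theta}=q$ and $n>r/(2\sigma)$,

$$\eta\le\kappa\,q^{r/(2\sigma)}D(3r+2\sigma+1)^d=\frac{q\,\delta_{r,\sigma}}{D(2\sigma+1)^d}<\delta_{r,\sigma}.$$

So Theorem 1 contains their theorem, for the same algorithm, every admissible radius and every $p$. Their additional assumption on how $H_0,H_1$ treat the normalized constant signal is not needed.

## 2. Earlier proofs and what is new

Apart from the error recursion, the proof in [1] has five steps.

1. Expand $H^{-1}$ in a Neumann series, track the bandwidths of the terms, and sum the tail to obtain entrywise decay.
2. Repeat this for each local inverse $A_k$, with constants independent of $k$.
3. Write the local error operator as $A_k$ times the block of $H$ that couples the ball to a surrounding annulus.
4. Bound each entry of this product by a sum over a ball.
5. Average, and pass from a pointwise bound to an $\ell^p$ bound.

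Entrywise decay of inverses of band matrices is classical; see Demko, Moss and Smith [2]. The forerunner [3] of the algorithm was analysed with Wiener's lemma for localized matrices.

The shortest later argument I know is that of Shin, Zavala and Anitescu [4]. They treat the analogous scheme for a partition with overlap, in $\ell^\infty$, and improve the base $q$ to $(\kappa-1)/(\kappa+1)$. They too use the bandwidths of matrix products, an entrywise decay theorem for inverses, and a sum over the boundary coupling (their Lemma 1, Theorem 1 and Lemma 3). Emirov, Song and Sun [5] treat strongly convex problems in every $\ell^p$, using a lemma on decay of inverses and a summation lemma. The extensions to constrained problems [6, 7] also go through decay of inverses.

**The new proof** replaces steps 1–4 by one inequality, (4) below. Used once at the boundary of a ball, it bounds the local error by nearby data. Used repeatedly inside the ball, it gives the exponential factor. The proof involves no series, no bandwidths of matrix powers, no spectral bounds for submatrices and no estimates of matrix entries. The only property of $A_k$ it uses is that $A_k$ solves the local equations. Section 3 is the entire proof.

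As by-products, the constant improves by a factor of at least $D(2\sigma+1)^d$, and a small change gives the optimal exponential base (Section 5).

Two ideas behind the proof have precedents. Proving decay layer by layer is the method of Saint-Venant estimates. For finite elements in the energy norm, see Målqvist and Peterseim [8], and Buchholz and Dörner [9], who apply it to a Schwarz method. Deducing locality from a convergent local iteration underlies [2] and appears in [10, 11]. To my knowledge, the argument below has not been given for this theorem or for the schemes in [4–7].

## 3. Proof of Theorem 1

We use two elementary facts.

*Locality.* If $A$ has bandwidth at most $b$, then $\chi_k^sA=\chi_k^sA\chi_k^{s+b}$. Hence

$$\|\chi_k^sAw\|\le\|A\|\,\|\chi_k^{s+b}w\|.\tag{1}$$

*Counting.* For every vector $y$,

$$\Big\|\big(\|\chi_i^sy\|\big)_{i\in V}\Big\|_p\le M(s)\,\|y\|_p.\tag{2}$$

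Indeed, $\|\chi_i^sy\|\le\|\chi_i^sy\|_1\le M(s)^{1-1/p}\|\chi_i^sy\|_p$ by Hölder's inequality. This settles $p=\infty$. For $p<\infty$, sum the $p$th powers over $i$ and note that each vertex lies in at most $M(s)$ of the balls.

**One local solve.** Fix a vector $y$ and a vertex $k$, and let $w_k=y-A_kHy$. By the definition of $A_k$,

$$Hw_k=0\ \text{ on }B(k,2r),\qquad w_k=y\ \text{ outside }B(k,2r).\tag{3}$$

The gradient step $T=I-H/\|H\|$ has bandwidth at most $2\sigma$. It is symmetric with eigenvalues in $[0,q]$, so $\|T\|\le q$. By (3), $w_k=Tw_k$ on $B(k,2r)$. Therefore, by (1), the nondecreasing function $a(s)=\|\chi_k^sw_k\|$ satisfies

$$\boxed{\,a(s)\le q\,a(s+2\sigma)\qquad(0\le s\le2r).\,}\tag{4}$$

Let $R=2r+2\sigma$. The second half of (3), followed by (4) at $s=2r$, gives

$$a(R)\le a(2r)+\|\chi_k^Ry\|\le q\,a(R)+\|\chi_k^Ry\|.$$

Thus $a(R)\le\kappa\|\chi_k^Ry\|$. Now apply (4) at the $n$ radii $r,\ r+2\sigma,\ \dots,\ r+2\sigma(n-1)$, all of which are at most $2r$:

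$$a(r)\le q^na(R)\le\kappa q^n\|\chi_k^Ry\|.\tag{5}$$

**Averaging.** The number $(y-JHy)(i)$ is the average of $w_k(i)$ over $k\in B(i,r)$. For each such $k$ we have $i\in B(k,r)$ and $B(k,R)\subset B(i,3r+2\sigma)$. So (5) gives

$$|(y-JHy)(i)|\le\kappa q^n\|\chi_i^{3r+2\sigma}y\|.$$

By (2), $\|I-JH\|_p\le\eta$.

**Iterating.** Each step of the algorithm preserves $z_l^{(m)}+H_lx^{(m)}$, so $z_l^{(m)}=z_l-H_lx^{(m)}$. Hence $v^{(m+1)}=JH(\tilde x-x^{(m)})$, and so

$$\tilde x-x^{(m)}=(I-JH)^m\tilde x .$$

This proves the theorem. ∎

## 4. The stability and decay theorems

This section and the next are not needed for Theorem 1. Here we show that the same method gives the two other quantitative theorems of [1].

Let $G_l=H^{-1}H_l^T$ be the least squares synthesis filters. Let $h_l$ be the largest absolute value of an entry of $H_l$. Write $d!=\Gamma(d+1)$ and $K=d!\,(4\sigma)^dD\kappa^{d+1}$. Part (b) below and its proof also cover $\kappa=1$, with $0^0=1$.

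**Proposition 2.** *For $l=0,1$, all $i,j\in V$ and all $1\le p\le\infty$:*

(a) $\ |G_l(i,j)|\le M(\sigma)^{1/2}\,h_l\,\|H^{-1}\|\;q^{(\rho(i,j)-\sigma)/(2\sigma)}$;

(b) $\ \|H_l\|_p\le M(\sigma)\|H\|^{1/2}$ *and* $\|G_l\|_p\le K\|H\|^{-1/2}$.

Part (a) is [1, Theorem VI.1], with $M(\sigma)^{1/2}$ in place of the larger factor $D(\sigma+1)^d$. Since $x=G_0H_0x+G_1H_1x$, part (b) gives

$$\frac{\|H\|^{1/2}}{2K}\|x\|_p\le\|(H_0x,H_1x)\|_p\le2D(\sigma+1)^d\|H\|^{1/2}\|x\|_p .$$

This is [1, Theorem IV.6], with $2K$ in place of the larger number $d!\,2^{d+1}D^2(\sigma+1)^{2d}\kappa^{d+2}$.

*Proof.* Every vector satisfies $w=Tw+Hw/\|H\|$. By (1), this gives (4) with a source term:

$$\|\chi_i^sw\|\le q\,\|\chi_i^{s+2\sigma}w\|+\|\chi_i^sHw\|/\|H\|.\tag{6}$$

(a) Take $w=G_le_j$, where $e_j$ is the $j$th unit vector. Then $Hw=H_l^Te_j$ is supported in $B(j,\sigma)$ and has norm at most $M(\sigma)^{1/2}h_l$. The source term in (6) vanishes for $s<\rho(i,j)-\sigma$. Applying (6) at $s=0,2\sigma,4\sigma,\dots$ within this range gives

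$$|w(i)|\le q^{(\rho(i,j)-\sigma)/(2\sigma)}\|w\|.$$

Finally, $\|w\|\le\|H^{-1}\|M(\sigma)^{1/2}h_l$.

(b) We have $\|H_l\|\le\|H\|^{1/2}$. So (1) gives $|(H_lx)(i)|\le\|H\|^{1/2}\|\chi_i^\sigma x\|$, and (2) gives the first bound.

For the second, take $w=G_lz$, so that $Hw=H_l^Tz$. Iterate (6) from $s=0$, bounding each source term by (1):

$$|w(i)|\le\|H\|^{-1/2}\sum_{t\ge0}q^t\,\|\chi_i^{(2t+1)\sigma}z\|.$$

Since $(2t+1)\sigma+1\le2\sigma(t+1)$, inequality (2) yields

$$\|G_l\|_p\le\|H\|^{-1/2}D(2\sigma)^d\,\Sigma,\qquad\Sigma=\sum_{t\ge0}(t+1)^dq^t.$$

It remains to check that $\Sigma\le2^dd!\,\kappa^{d+1}$.

For $d\ge1$ we have $(t+1)^d\le\Gamma(t+1+d)/t!$. This is clear for integer $d$, and follows from the log-convexity of $\Gamma$ in general. The binomial series then gives $\Sigma\le d!\,\kappa^{d+1}$.

For $0<d<1$, Jensen's inequality with weights $q^t/\kappa$ gives $\Sigma\le\kappa^{d+1}$. Log-convexity also gives $d!\ge e^{-\gamma d}\ge2^{-d}$, where $\gamma=-\Gamma'(1)<\ln2$ is Euler's constant. ∎

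## 5. The optimal exponential base

Let $\zeta=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Replacing the gradient steps by a Chebyshev polynomial, as in [2], improves the base from $q$ to $\zeta$. No smaller base is possible for this algorithm.

**Proposition 3.**

(a) *In the setting of Theorem 1, $\|I-JH\|_p\le2\kappa\,\zeta^nM(3r+2\sigma)$.*

(b) *For every $\kappa>1$ and all integers $r,\sigma\ge1$, there is a filter bank on a cycle, with bandwidth $\sigma$ and condition number $\kappa$, for which $I-JH$ has an eigenvalue at least $\zeta^n/(2r+1)$.*

*Proof.* (a) Let $\lambda<\Lambda$ be the extreme eigenvalues of $H$, let $C_n$ be the Chebyshev polynomial of degree $n$, and put

$$P(t)=C_n\Big(\frac{\Lambda+\lambda-2t}{\Lambda-\lambda}\Big)\Big/C_n\Big(\frac{\Lambda+\lambda}{\Lambda-\lambda}\Big).$$

The numerator has modulus at most $1$ on $[\lambda,\Lambda]$, and the denominator equals $(\zeta^n+\zeta^{-n})/2$. So $\|P(H)\|\le2\zeta^n$.

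Since $P(0)=1$, we can write $P(t)=1-Q(t)t$ with $\deg Q=n-1$. The matrix $Q(H)$ has bandwidth at most $2\sigma(n-1)\le r$. By (3), $Q(H)Hw_k$ vanishes on $B(k,r)$, so $w_k=P(H)w_k$ there. As $P(H)$ has bandwidth at most $r+2\sigma$, inequality (1) gives $a(r)\le2\zeta^na(R)$. Use this in place of the first inequality in (5).

(b) Take the cycle $\mathbb Z/L\mathbb Z$, where $L>4r+4\sigma$ is a multiple of $4\sigma$. Here $M(s)\le2(s+1)$. Let $S$ be the cyclic shift, and set

$$H_0=I,\qquad H_1=c\,(S^\sigma-S^{-\sigma}),\qquad4c^2=\kappa-1.$$

Then $H_0$ passes constants and $H_1$ blocks them, as [1] requires. The matrix $H=I+c^2(2I-S^{2\sigma}-S^{-2\sigma})$ has eigenvalues $1+4c^2\sin^2(2\pi\sigma j/L)$, so its condition number is $\kappa$.

Take $y=\mathbf 1$ in (3). By translation invariance, $\mathbf 1$ is an eigenvector of $I-JH$, with eigenvalue

$$\frac1{2r+1}\sum_{|j|\le r}w_0(j).$$

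Since $\zeta+\zeta^{-1}=2+c^{-2}$, the equations (3) say that $w_0=1$ outside $[-2r,2r]$ and that

$$w_0(j-2\sigma)+w_0(j+2\sigma)=(\zeta+\zeta^{-1})\,w_0(j)\qquad(|j|\le2r).$$

Fix $|j|\le r$. Let $\alpha$ and $\beta$ be the numbers of steps of length $2\sigma$ needed to leave $[-2r,2r]$ from $j$, to the right and to the left respectively. Solving the recurrence with both boundary values equal to $1$ gives

$$w_0(j+2\sigma t)=\frac{\zeta^{\alpha-t}+\zeta^{\beta+t}}{1+\zeta^{\alpha+\beta}}\qquad(-\beta\le t\le\alpha).$$

In particular, $w_0(j)\ge\zeta^\alpha>0$. For $j=r$ we have $\alpha=n$, so the eigenvalue is at least $\zeta^n/(2r+1)$. ∎
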